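\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amstext,hyperref}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{enumerate}

\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\Sp{\mathbb{S}}
\def\ep{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf \LARGE Planar pieces and self-intersections of\\[2mm] free boundary saddle disks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnote[0]{\noindent \emph{Mathematics Subject Classification}: 53A05, 53C42. \emph{Keywords}: saddle surfaces, free boundary, Gauss map.}

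\vspace*{5mm}

\begin{quote}
{\small
\noindent {\bf Abstract.} We construct smooth free boundary disks in the unit ball of $\R^3$ whose Gaussian curvature is negative outside a single radius. We also prove that every embedded $\mathcal C^2$ free boundary disk of non-positive curvature is equatorial, and that non-planar embedded examples exist for every other contact angle.
}
\end{quote}

\section{Introduction}

By a theorem of Nitsche \cite{N}, the equatorial disks are the only free boundary minimal disks in the closed unit ball $\B^3\subset\R^3$. Here an immersion $\psi:\Sigma\to\B^3$ of a closed disk is called \emph{free boundary} if $\psi(\partial\Sigma)\subset\partial\B^3$ and the surface is orthogonal to the sphere there. Minimal surfaces are \emph{saddle}, that is, their Gaussian curvature satisfies $K\le 0$, and one may ask how much of Nitsche's theorem follows from this inequality alone.

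The corresponding problem for Almgren's theorem \cite{A} on minimal spheres in $\Sp^3$ was studied by Gálvez, Mira and Tassi \cite{GMT}: analytic saddle spheres are equators, while smooth ones need not be. The earlier examples of Martinez-Maure \cite{MM} and Panina \cite{P} are graphs over an equator, so embeddedness does not restore uniqueness in $\Sp^3$.

In the ball, Cerezo \cite{C} constructed infinitely many non-equatorial $\mathcal C^\infty$ free boundary saddle disks. Each of them contains two pieces of equatorial disks that cross each other. Besides a question on the analytic case, which we do not treat, he raised the following ones:

\begin{enumerate}[(1)]
\item Does every free boundary saddle disk in $\B^3$ contain a planar piece?
\item Is every embedded free boundary saddle disk in $\B^3$ equatorial?
\end{enumerate}

We answer both. The answer to the first is negative, by the following strengthening of \cite[Theorem 1.1]{C}.

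\begin{theorem}\label{thm:main}
There exist infinitely many non-congruent $\mathcal C^\infty$ free boundary saddle disks $\psi:\Sigma\to\B^3$ with $K<0$ outside a single radius of $\B^3$. More precisely, $\{K=0\}\subset\Sigma$ is the union of four disjoint arcs, and $\psi$ maps each of them onto the same radius.
\end{theorem}

The answer to the second is affirmative in the class $\mathcal C^2$, the weakest one in which $K$ is classically defined.

\begin{theorem}\label{thm:unique}
Let $\psi:\Sigma\to\B^3$ be a $\mathcal C^2$ free boundary saddle disk which is not equatorial. Then $\psi^{-1}(0)$ contains two distinct points, each joined to $\partial\Sigma$ by a compact connected set on which the Gauss map is constant and $K=0$. In particular, every embedded $\mathcal C^2$ free boundary saddle disk in $\B^3$ is equatorial.
\end{theorem}

The number two is sharp, since the disks in \cite{C} pass exactly twice through the center. Theorem \ref{thm:unique} also shows that $\psi(\{K=0\})$ always connects the center to the sphere, and so has length at least one. The disks of Theorem \ref{thm:main} attain this bound. We do not address whether the number of arcs in Theorem \ref{thm:main} can be lowered.

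Finally, uniqueness of embedded disks is special to the right angle.

\begin{theorem}\label{thm:angle}
Let $\theta\in(0,\pi)$. There exists a non-planar embedded $\mathcal C^\infty$ saddle disk in $\B^3$ meeting $\partial\B^3$ along its boundary at the constant angle $\theta$ if and only if $\theta\neq\pi/2$.
\end{theorem}

We build the disks of Theorem \ref{thm:main} from their support function, as in \cite{MM,P}. Their four flat arcs are analogous to the four umbilical semicircles of the example in \cite{MM}; see also \cite{GM}. Theorem \ref{thm:unique}, like the results of \cite{N,GMT}, comes from the Poincaré--Hopf theorem. As the umbilical set can now be wild, we apply it to the tangential part of the position vector rather than to the principal directions. The index is computed through the monotone-light factorization of the Gauss map, a classical tool of plane topology \cite{W}, together with an argument of Hartman and Nirenberg \cite{HN}. The surfaces of Theorem \ref{thm:angle} extend to other angles the foliation by circles used in \cite{C}.

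The paper is organized as follows. In Section \ref{sec:support} we construct a saddle support function on a spherical domain with four cusps. In Section \ref{sec:FB} we modify it near the boundary and prove Theorem \ref{thm:main}. Sections \ref{sec:unique} and \ref{sec:angle} contain the proofs of Theorems \ref{thm:unique} and \ref{thm:angle}, and do not depend on the previous two.

\section{Construction of a saddle support function}\label{sec:support}

Let $N:M\to\Sp^2$ be an immersion of a surface, and give $M$ the induced metric. For $f\in\mathcal C^\infty(M)$ we set
$$\psi_f:=\nabla f+fN,\qquad \cH f:=\nabla^2f+f\langle\,,\rangle .$$
These are the Euclidean gradient and Hessian of the local $1$-homogeneous extension of $f$. We call $f$ \emph{strictly saddle} if $\det\cH f<0$. In that case $\psi_f$ is an immersion with Gauss map $N$, support function $\langle\psi_f,N\rangle=f$ and curvature $K=1/\det\cH f<0$.

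We will use the coordinates $N=(\cos\phi,\sin\phi,z)/\sqrt{1+z^2}$ and the operator $Lb:=b''+b$. If $\hat f=\sqrt{1+z^2}\,f$, then $\cH f$ is a positive multiple of
\begin{equation}\label{eq:hess}
(\hat f_{\phi\phi}+\hat f-z\hat f_z)\,d\phi^2+2\hat f_{\phi z}\,d\phi\, dz+\hat f_{zz}\,dz^2 .
\end{equation}
The geodesic curvature vector of a curve $z=b(\phi)$ points upwards exactly when $Lb>0$.

Throughout Sections \ref{sec:support} and \ref{sec:FB}, the variables $q$ and $\tau$ are related by
$$q=e^{-1/\tau},\qquad\text{so that}\qquad d\tau/dq=\tau^2/q .$$

\begin{definition}\label{def:adm}
Let $\cD$ be a closed disk with four boundary points, the \emph{vertices}, removed. We call its four boundary arcs the \emph{sides}. Let $N:\cD\to\Sp^2$ be an immersion and $g\in\mathcal C^\infty(\cD)$. We say that $(\cD,g)$ is \emph{admissible} if:
\begin{enumerate}
\item $g$ is strictly saddle.
\item The sides are \emph{concave}: their geodesic curvature vector is non-zero and points out of $\cD$.
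\item Along each side, $g\cdot\cH g(T,T)>0$, where $T$ is the unit tangent.
\item For each vertex there are $\lambda,q_0>0$ and an orthonormal basis $E_1,E_2,E_3$ of $\R^3$ such that, writing $N=(p,q,-1)/\sqrt{1+p^2+q^2}$ in this basis, $(p,q)$ maps a punctured neighborhood of the vertex diffeomorphically onto the \emph{cusp} $\{0<q\le q_0,\ |p|\le\lambda q\tau\}$, and there
$$\sqrt{1+p^2+q^2}\;g=p\tau .$$
\end{enumerate}
\end{definition}

Our domain will have the shape of a letter H: two long thin strips with cusps at their ends, joined by a long thin band. We need a simple extension property.

\begin{lemma}\label{lem:ext}
Assume that $f>0$ and $Lf>0$ near $s_0\in\R$. Then the restriction of $f$ to $s\le s_0$ has a smooth continuation to all $s>s_0$ which satisfies both inequalities and is constant for large $s$.
\end{lemma}
\begin{proof}
For $r=f'/f$ the condition is $r'+r^2+1>0$. It is preserved if we cut $r'$ off to zero over a very short interval, and then bring $r$ to zero with $|r'|<1$.
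\end{proof}

\begin{proposition}\label{pro:adm}
There exist admissible pairs $(\cD,g)$ of arbitrarily large area such that $E_1={\bf e}_3$ at all four vertices.
\end{proposition}
\begin{proof}
\emph{Step 1: auxiliary functions.} For small $\phi>0$ put $q=\tan\phi$, $a=\tau$ and $\beta=\tau\sin\phi$. As $\phi\to0$,
$$a'\sim\tau^2/\phi,\qquad a''\sim-\tau^2/\phi^2,\qquad \beta'\sim\tau,\qquad L\beta\sim\tau^2/\phi,\qquad a''\beta+2a'\beta'\sim\tau^3/\phi .$$
Fix $\phi_1>0$ so that these five functions have the indicated signs on $(0,\phi_1]$. Let $w=0$ on $(0,\phi_1]$ and $w=e^{-1/(\phi-\phi_1)}$ slightly to the right of $\phi_1$. For a large $\ell\in2\pi\mathbb N$, we extend $a,\beta,w$ to smooth functions on $(0,2\ell)$, symmetric about $\ell$, such that
$$a>0,\quad a''\le0,\quad \beta>0,\quad L\beta>0,\qquad a'>0\ \text{ on }(0,\ell),\qquad w,Lw>0\ \text{ on }(\phi_1,\ell].$$
For $\beta$ and $w$ this is possible by Lemma \ref{lem:ext}. For $a$, we continue $a'$ as a decreasing function which is a multiple of $\ell-\phi$ near $\ell$.

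Fix $\phi_0\in(0,\phi_1)$ and a smooth symmetric function $\xi\ge0$ which is $0$ near $\phi=0$ and $1$ near $[\phi_0,\ell]$. We define $g$ on $(0,2\ell)\times\R$ by
$$\hat g(\phi,z)=a(\phi)z-w(\phi)+\xi(\phi)z^2 .$$
The form \eqref{eq:hess} becomes
\begin{equation}\label{eq:Q}
\cQ=\big(a''z-Lw+(\xi''-\xi)z^2\big)\,d\phi^2+2(a'+2\xi'z)\,d\phi\,dz+2\xi\,dz^2 .
\end{equation}

\emph{Step 2: the strip.} By symmetry we only consider $\phi\le\ell$. On $z=0$ we have $\det\cQ=-2\xi Lw-a'^2<0$, and near $\phi=0$ we have $\det\cQ=-a'^2$ for all $z$. Hence $g$ is strictly saddle on $\{|z|\le\lambda\beta\}$ for small $\lambda>0$. It is also strictly saddle on $\{\phi_0\le\phi\le\ell,\ z\ge0\}$, where $\det\cQ=2(a''z-Lw-z^2)-a'^2$.

Along the curves $z=\pm\lambda\beta$, with tangent vector $T=(1,\pm\lambda\beta')$,
$$\hat g=-w\pm\lambda a\beta+O(\lambda^2),\qquad \cQ(T)=-Lw\pm\lambda(a''\beta+2a'\beta')+O(\lambda^2),$$
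and the error terms vanish near $\phi=0$. Recall that $a''\beta+2a'\beta'>0$ up to and slightly beyond $\phi_1$, and that $Lw>0$ beyond $\phi_1$. So we can fix $\lambda$ small enough that both quantities are negative on the whole lower curve, and positive on the upper curve for $\phi\le\phi_0$.

On $[\phi_0,\ell]$ we replace the upper curve by $z=b(\phi):=\lambda\beta(\phi_0)e^{\Lambda(\phi-\phi_0)}$. Then $Lb>0$, and along this curve
$$\hat g=ab-w+b^2,\qquad \cQ(1,b')=a''b-Lw+2\Lambda a'b+(2\Lambda^2-1)b^2 .$$
For large $\Lambda$ both are positive, since $b\ge b(\phi_0)$, $w=0$ on $[\phi_0,\phi_1]$, and $b\to\infty$ uniformly on $[\phi_1,\ell]$. We fix such a $\Lambda$ with $b'(\phi_0)>\lambda\beta'(\phi_0)$. Thus the slope of the upper curve jumps upwards at $\phi_0$. There $\cQ(1,s)$ increases with $s\ge0$, so $\cQ$ is positive on all the intermediate directions.

Let $\cD_1$ be the region between the lower and upper curves, for $0<\phi<2\ell$. It satisfies condition (4) at $\phi=0$ with $p=z/\cos\phi$, $q=\tan\phi$ and $(E_1,E_2,E_3)=({\bf e}_3,{\bf e}_2,-{\bf e}_1)$. The same holds at $\phi=2\ell$ after the reflection $x_2\mapsto-x_2$.

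\emph{Step 3: the band.} Near the apex $(\ell,b(\ell))$ of $\cD_1$ we use the coordinates
$$N=(\cos\vartheta,y,\sin\vartheta)/\sqrt{1+y^2},$$
in which the apex is a point $(\vartheta_1,0)$. By symmetry, $\sqrt{1+y^2}\,g=G(\vartheta)-y^2P(\vartheta,y)$ with $G,P$ smooth. By \eqref{eq:hess}, on $y=0$ the form $\cH g$ is a positive multiple of $LG\,d\vartheta^2-2P\,dy^2$. Comparing with \eqref{eq:Q}, we see that $G$, $LG$ and $P$ are positive at the apex.

We keep $G$ and $P$ for $|\vartheta-\vartheta_1|\le\eta_0$, with $\eta_0$ small. Using Lemma \ref{lem:ext}, we continue them to all larger $\vartheta$ so that $G,LG,P>0$ and $G,P$ are eventually constant. For small $\eta>0$, on the band $\{\vartheta\ge\vartheta_1-\eta_0,\ |y|\le\eta\}$ the resulting function $g$ is positive and strictly saddle, and $\cH g(\partial_\vartheta,\partial_\vartheta)>0$. The edges $y=\pm\eta$ are concave. We attach this band to $\cD_1$, identifying points only near the apex.

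The edges of the band cross the upper curve of $\cD_1$ at two corners. As $\eta\to0$, the two tangent directions at the left corner tend to $(1,b'(\ell))$ and $(0,1)$ in the coordinates $(\phi,z)$. So, for small $\eta$, the boundary turns away from the domain there, and $\cQ$ is positive on all the intermediate directions.

Near each of the four corners found so far, the boundary is a strictly convex curve in a gnomonic chart. It can therefore be rounded in an arbitrarily small neighborhood, with non-zero curvature and with tangent directions arbitrarily close to those swept at the corner. This preserves conditions (1)--(3).

\emph{Step 4: doubling.} Cut the band at a large value $\vartheta_2\in\frac\pi2+\pi\mathbb N$, and double the domain across $\vartheta=\vartheta_2$ by means of the reflection $x_1\mapsto-x_1$. As $g$ does not depend on $\vartheta$ near $\vartheta_2$, we obtain an admissible pair. The reflection fixes ${\bf e}_3$, and the area tends to infinity with $\vartheta_2$.
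\end{proof}

\section{The free boundary condition}\label{sec:FB}

Let $(\cD,g)$ be admissible. The surface $\psi_h$ meets $\partial\B^3$ orthogonally along the sides if $h=0$ and $|\nabla h|=1$ there. We will achieve this by modifying $\ep g$ in a thin layer.

Define $\chi\in\mathcal C^\infty([0,\infty))$ by $\chi(0)=0$, $\chi'(t)=e^{-t/(t_0-t)}$ for $t<t_0$ and $\chi'(t)=0$ for $t\ge t_0$, where $t_0$ is chosen so that $\chi(t_0)=1$. Let $\mu:=\chi-t\chi'$. Then
\begin{equation}\label{eq:chi}
\chi'\ge0,\qquad \chi''\le-\chi'/t_0,\qquad \mu'=-t\chi'',\qquad\mu\ge0,\qquad \inf(\chi'+\mu)>0 .
\end{equation}
Given $\ep>0$ and a function $\delta$ with $\delta/g\ge0$, defined on a set where $g\ne0$, we put
\begin{equation}\label{eq:h}
h:=\ep g\,\chi(t),\qquad t:=\frac{\delta}{\ep g}.
\end{equation}
Thus $h=\ep g$ outside the \emph{layer} $\{t\le t_0\}$. Differentiating, we obtain
\begin{equation}\label{eq:dh}
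\psi_h=\ep\mu\,\psi_g+\chi'\psi_\delta,\qquad
\cH h=\ep\mu\,\cH g+\chi'\,\cH\delta+\frac{\chi''}{\ep g}\,(d\delta-\ep t\,dg)^2 .
\end{equation}

We first work in a cusp, with the basis $E_1,E_2,E_3$ and the coordinates $\tau$ and $\sigma:=p/(\lambda q\tau)\in[-1,1]$. Let
$$\rho(\tau):=\big(1+\lambda^2(\tau+\tau^2)^2+\lambda^2q^2\tau^4\big)^{-1/2}.$$
This function is smooth up to $\tau=0$, with $\rho(0)=1$ and $\rho'\le0$. We define $\delta$ by
\begin{equation}\label{eq:delta}
\sqrt{1+p^2+q^2}\;\delta=\rho\,(\pm\lambda q\tau-p)\qquad\text{for }\pm\sigma>0 .
\end{equation}
Since $t\to\infty$ as $\sigma\to0$, the function $h$ extends smoothly across $\sigma=0$ as $\ep g$.

\begin{lemma}\label{lem:cusp}
There is $\tau_0>0$ such that the following holds for all $\ep\in(0,1]$ on $C:=\{|\sigma|\le1,\ 0<\tau\le\tau_0\}$. The function $h$ is strictly saddle, and $|\nabla\delta|=1$ on $\sigma=\pm1$. Moreover, $\psi_h$ is injective and omits the radius $I=[-1,0]E_1$. The union $\psi_h(C)\cup I$ is a $\mathcal C^\infty$ graph over a closed topological disk, its boundary is smooth at $-E_1$, and its curvature vanishes on $I$.
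\end{lemma}
\begin{proof}
If $\bar f=\sqrt{1+p^2+q^2}\,f$, then $\psi_f=(\bar f_p,\bar f_q,p\bar f_p+q\bar f_q-\bar f)$. Write $\psi_h=(x,y,u)$. The function $x$ is even in $\sigma$, while $y$ and $u$ are odd. For $\sigma>0$, \eqref{eq:dh} gives
\begin{equation}\label{eq:xyu}
x=\ep\mu\tau-\chi'\rho,\qquad y=\lambda(\ep\mu\sigma\tau^3+\chi'Y),\qquad u=q\,(y-\lambda\chi'\rho\tau),
\end{equation}
where $Y:=\rho(\tau+\tau^2)+\rho'\tau^3(1-\sigma)$. In particular, on $\sigma=\pm1$,
\begin{equation}\label{eq:bdry}
\psi_h=\psi_\delta=\rho\,\big(-1,\ \pm\lambda(\tau+\tau^2),\ \pm\lambda q\tau^2\big).
\end{equation}
This is a unit vector, so $|\nabla\delta|=1$ there.

\emph{The Jacobian.} Outside the layers we have $(x,y,u)=\ep(\tau,\lambda\sigma\tau^3,\lambda q\sigma\tau^3)$, and so
\begin{equation}\label{eq:J1}
x_\sigma y_\tau-x_\tau y_\sigma=-\lambda\ep^2\tau^3 .
\end{equation}
In the layer with $\sigma>0$ we use the coordinates $(t,\tau)$. Here $\sigma=\rho/(\rho+\ep t\tau)$ and $\sigma_t=-\ep\tau\sigma^2/\rho$. Thus $x$, $y$ and $u/q$ are smooth on the closed rectangle $[0,t_0]\times[0,\tau_0]$. Uniformly in $\ep\in(0,1]$,
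\begin{align*}
x_t&=-\chi''(\rho+\ep t\tau), & y_t&=\lambda\big(\chi''(\tau+O(\tau^2))+\tau^3\sigma_tx_\tau\big),\\
x_\tau&=\ep\mu-\chi'\rho'\ge\ep\mu, & y_\tau&=\lambda\big(\ep\mu\tau^2(3+O(\tau))+\chi'(1+O(\tau))\big).
\end{align*}
By \eqref{eq:chi}, for a small $\tau_0$ independent of $\ep$ we obtain $y_t<0$ and
\begin{equation}\label{eq:J2}
x_ty_\tau-x_\tau y_t\ge c\,(\chi'^2+\ep^3\mu^2\tau^4)\ge c_\ep\tau^4
\end{equation}
with $c,c_\ep>0$. Since $\sigma_t<0$, in the coordinates $(\sigma,\tau)$ we have on all of $C$
\begin{equation}\label{eq:signs}
y_\sigma>0,\qquad x_\sigma y_\tau-x_\tau y_\sigma<0 .
\end{equation}
The change $(\sigma,\tau)\mapsto(p,q)$ preserves orientation and $(x,y)=(\bar h_p,\bar h_q)$. Hence $h$ is strictly saddle.

\emph{The projection.} Let $y_1(\tau):=\lambda\rho(\tau+\tau^2)$; we may assume $y_1'>0$ on $[0,\tau_0]$. By \eqref{eq:bdry}, the images of the two sides, together with $-E_1$, form a smooth curve. Indeed, along it $u$ is a function of $y$ vanishing to infinite order at $0$, and $x=X_0(y):=-\sqrt{1-y^2-u^2}$.

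By \eqref{eq:signs}, $(y,\tau)$ are global coordinates on $C$ with range $\{|y|\le y_1(\tau)\}$, and in these coordinates $\partial x/\partial\tau>0$. Let $X_1(y)$ be the value of $x$ at $\tau=\tau_0$. For fixed $y\ne0$, the function $x$ increases from $X_0(y)$ to $X_1(y)$. For $y=0$ we have $x=\ep\tau$, which covers $(0,X_1(0)]$. Therefore $(x,y)$ is a diffeomorphism from $C$ onto $R\setminus I$, where
$$R:=\{(x,y):\ |y|\le y_1(\tau_0),\ X_0(y)\le x\le X_1(y)\}.$$

\emph{Smoothness along $I$.} The sets $\{\tau\ge\tau_1\}\subset C$, $\tau_1>0$, are compact, so $\tau\to0$ as $(x,y)$ approaches $I$. By \eqref{eq:xyu}, \eqref{eq:J1}, \eqref{eq:J2} and the chain rule, each derivative of $u$ with respect to $(x,y)$ is $O(\tau^{-k}e^{-1/\tau})$ for some $k$. So $u$, extended by zero on $I$, belongs to $\mathcal C^\infty(R)$ and vanishes to infinite order on $I$.
\end{proof}

We now fix $\tau_0$ for the four cusps. Choose disjoint collars of the sides on which $g\ne0$, equal to $\{\pm\sigma\ge1/2\}$ in the cusps. With a partition of unity we extend \eqref{eq:delta} to a smooth function $\delta$ on the collars such that $\delta=0$ and $|\nabla\delta|=1$ on the sides, and $\delta/g>0$ elsewhere. The quotient $\delta/g$ has a positive lower bound on the inner edges of the collars. So, for small $\ep$, formula \eqref{eq:h} on the collars and $h=\ep g$ elsewhere define a function $h\in\mathcal C^\infty(\cD)$.

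\begin{proposition}\label{pro:saddle}
For small $\ep$, the function $h$ is strictly saddle on $\cD$, and it satisfies $h=0$, $|\nabla h|=1$ on the sides.
\end{proposition}
\begin{proof}
The boundary conditions follow from \eqref{eq:dh}, as $\mu(0)=0$ and $\chi'(0)=1$. By Lemma \ref{lem:cusp}, it remains to compute the sign of $\det\cH h$ on the part of the layers outside the cusps. This part lies within distance $O(\ep)$ of a fixed compact portion of the sides. Changing the signs of $g,\delta,h$ if necessary, we may assume that $g>0$ on the side considered. On that side, $\cH g(T,T)>0$ by Definition \ref{def:adm}(3), and $\cH\delta(T,T)>0$ by concavity.

Let $B:=\ep\mu\,\cH g+\chi'\cH\delta$, and let $v$ be the rotation of $\nabla\delta-\ep t\nabla g$ by a right angle. Then $v=\pm T+O(\ep)$. So there are $c_1,c_2>0$ independent of $\ep$ with
$$B(v,v)\ge c_1(\ep\mu+\chi'),\qquad \det B\le-c_1\ep^2\mu^2+c_2\chi'(\ep\mu+\chi').$$
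By \eqref{eq:dh} and \eqref{eq:chi}, for some $c_3>0$ independent of $\ep$,
$$\det\cH h=\det B+\frac{\chi''}{\ep g}B(v,v)\le-c_1\ep^2\mu^2-\Big(\frac{c_3}{\ep}-c_2\Big)\chi'(\ep\mu+\chi').$$
This is negative for $\ep<c_3/c_2$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
Take $(\cD,g)$ as in Proposition \ref{pro:adm} and $h$ as in Proposition \ref{pro:saddle}. Then $\psi_h$ is an immersion of $\cD$ with $K<0$ which meets $\partial\B^3$ orthogonally along the sides. Replace each cusp $C\cong R\setminus I$ by the full graph over $R$ given by Lemma \ref{lem:cusp}. We obtain a $\mathcal C^\infty$ immersion $\psi$ of a closed disk $\Sigma$. Its curvature vanishes exactly on the four added arcs, and each of them is mapped onto $[-1,0]{\bf e}_3$.

The boundary condition holds at the four new boundary points by continuity. As $K\le0$, the function $|\psi|$ has no interior local maximum, so $|\psi|<1$ in the interior. Finally, $\int_\Sigma|K|$ equals the area of $\cD$, which can be arbitrarily large. This gives infinitely many non-congruent examples. \qed

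\section{Uniqueness of embedded saddle disks}\label{sec:unique}

In this section $\Sigma\subset\R^2$ is the closed unit disk and $\psi:\Sigma\to\B^3$ is a $\mathcal C^2$ free boundary saddle immersion, with Gauss map $N$. We set
$$h:=\langle\psi,N\rangle,\qquad V:=\psi-hN,\qquad\text{so that}\qquad dh=\langle V,dN\rangle .$$
The tangent field $V$ is the gradient of $|\psi|^2/2$. On $\partial\Sigma$ we have $h=0$ and $V$ is the outer conormal. So the total index of $V$ is $1$.

Let $Z$ be the zero set of $V$. The points of $\mathcal O:=\psi^{-1}(0)$ are non-degenerate minima of $|\psi|^2$, hence isolated zeros of index $1$. The set $Z\setminus\mathcal O$ is therefore compact, and $|h|=|\psi|>0$ on it.

\begin{definition}
A \emph{fiber} is a connected component of a level set of $N$. We denote by $\Omega$ the union of the fibers that do not meet $\partial\Sigma$.
\end{definition}

If $N=\nu$ on a fiber $F$, then $F$ consists of critical points of the $\mathcal C^2$ function $\langle\psi,\nu\rangle$. By the Morse--Sard theorem this function is constant on $F$. Thus $\psi(F)$ is planar and $h$ is constant on $F$. In particular,
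\begin{equation}\label{eq:hzero}
h=0\quad\text{on }\Sigma\setminus\Omega .
\end{equation}
Any Hausdorff limit of fibers is contained in a fiber; that is, the decomposition into fibers is upper semicontinuous. Hence $\Omega$ is open. Since $\R^2\setminus\Omega$ is connected, the components of $\Omega$ are simply connected.

Fix a component $\Omega_0$ of $\Omega$. Let $m:\Omega_0\to S$ be the quotient map that collapses each fiber to a point. It is closed and proper, and $N=\Pi\circ m$ for a continuous map $\Pi:S\to\Sp^2$. We will use two classical theorems.

\begin{itemize}
\item (Moore \cite{Mo}) The quotient of the plane by an upper semicontinuous decomposition into compact, connected, non-separating sets is homeomorphic to the plane.
\item (Stoïlow; see \cite{LP}) A continuous open map from a surface to $\Sp^2$ with totally disconnected point preimages is holomorphic for some complex structure on the surface.
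\end{itemize}

\begin{lemma}\label{lem:factor}
The space $S$ is homeomorphic to the plane and has a complex structure for which $\Pi$ is holomorphic and non-constant. Let $S'$ be the complement of the branch points of $\Pi$. Then $m$ restricts to an orientation-reversing $\mathcal C^1$ diffeomorphism from $\Omega_0\cap\{K<0\}$ onto an open subset of $S'$ of full measure, and $\deg m=-1$.
\end{lemma}
\begin{proof}
Let $F\subset\Omega_0$ be a fiber. Suppose that $D$ is a bounded component of $\R^2\setminus F$. As $K\le0$, the set $\psi(D)$ lies in the convex hull of $\psi(\partial D)$, which is planar. So $N$ is constant on $\overline D$ and $D\subset F$, a contradiction. Thus $F$ does not separate, and Moore's theorem applies. Preimages of connected sets under $m$ are connected, so $\Pi$ has totally disconnected point preimages.

To see that $\Pi$ is open, we show that $N$ maps any neighborhood of $F$ onto a neighborhood of $\nu=N(F)$. The argument is that of \cite{HN}. Assume that $\nu={\bf e}_3$. As $F$ is a component of the compact set $N^{-1}(\nu)$, it has arbitrarily small open neighborhoods $W\Subset\Omega_0$ with $\nu\notin N(\partial W)$. Let $U$ be a small open disk around $\nu$ that misses $N(\partial W)$, and replace $W$ by $W\cap N^{-1}(U)$. Then $N:W\to U$ is proper. If $K<0$ somewhere in $W$, its degree is negative, so it is onto.

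Suppose instead that $K\equiv0$ in $W$, so that the degree is zero. Put $x=(\psi_1,\psi_2)$ and $P=-(N_1,N_2)/N_3$. Locally the surface is a graph $u(x)$ with $P=Du$ and $\det D^2u=0$. Let $J$ be the rotation by $\pi/2$, and take $p_0\in F$. The map $P+\eta J(x-x(p_0))$ vanishes at $p_0$, and its Jacobian with respect to $x$ is $\det D^2u+\eta^2=\eta^2$. For small $\eta>0$ its degree at $0$ is thus positive, and it equals that of $P$, which is zero. This contradiction shows that $\Pi$ is open, and Stoïlow's theorem applies.

Near a point with $K<0$ the map $N$ is an orientation-reversing diffeomorphism and the fibers are single points. The image under $N$ of $\{K=0\}$ is a null set by Sard's theorem. The remaining assertions follow.
\end{proof}

The set $Z_0:=Z\cap\Omega_0$ is compact by \eqref{eq:hzero}. So the total index $\ind(V,\Omega_0)$ of $V$ in $\Omega_0$ is well defined.

\begin{proposition}\label{pro:index}
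For every component $\Omega_0$ of $\Omega$ we have $\ind(V,\Omega_0)\le-1$.
\end{proposition}
\begin{proof}
We regard $h$ as a continuous function on $S$. It tends to zero at infinity, by \eqref{eq:hzero}. Let $E:=\Pi^*T\Sp^2$, so that $T\Omega_0=m^*E$ as oriented bundles. The idea is that $V$ acts as the gradient of $h$ on $S$, while $m$ reverses orientation.

\emph{Step 1: a perturbation.} Take $\zeta\in\mathcal C^\infty_c(S)$, not identically zero, equal to $1$ near $m(Z_0)$ and constant near each branch point. Write $d\zeta=\langle Y,d\Pi\rangle$, where $Y$ is a smooth section of $E$. Put
$$f:=h+\eta\zeta,\qquad \tilde V:=V+\eta\,Y\circ m .$$
The field $Y\circ m$ has compact support disjoint from $Z_0$. So we can fix a small $\eta>0$ such that $\tilde V$ has the same zeros and total index as $V$ in $\Omega_0$, $f\not\equiv0$, and $f$ has no zeros on $m(Z_0)$. The function $f\circ m$ is $\mathcal C^1$, and
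\begin{equation}\label{eq:df}
d(f\circ m)=\langle\tilde V,dN\rangle .
\end{equation}

\emph{Step 2: the weak derivative of $f$.} On $m(\Omega_0\cap\{K<0\})$ the differential of $f$ is $\alpha:=\langle\tilde V\circ m^{-1},d\Pi\rangle$. This form is defined almost everywhere on $S$ and is locally bounded. Let $\omega$ be a smooth $1$-form with compact support in $S'$. As $m$ is $\mathcal C^1$ on $m^{-1}(S')$, Lemma \ref{lem:factor} and Stokes' theorem give
$$\int_Sf\,d\omega=-\int_{\Omega_0}(f\circ m)\,m^*d\omega=\int_{\Omega_0}d(f\circ m)\wedge m^*\omega=-\int_S\alpha\wedge\omega .$$
The set $\{K=0\}$ does not contribute to the middle integrals: there $dm$ has a non-trivial kernel, on which $d(f\circ m)$ vanishes by \eqref{eq:df}. Hence $f$ is locally Lipschitz on $S'$, with weak differential $\alpha$.

\emph{Step 3: good levels.} We claim that for almost every $c$ close to $0$ the following holds. The set $f^{-1}(c)$ lies in $S'$, and for each $s\in f^{-1}(c)$ there is $e\in E_s$ with $\langle\tilde V,e\rangle>0$ on the whole fiber $m^{-1}(s)$.

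Let $\gamma_1,\gamma_2,\dots$ be the maximal open segments in $\Omega_0\subset\R^2$ on which one coordinate is a rational constant. Consider the $\mathcal C^1$ curves $\Gamma_i:=(N,f\circ m)\circ\gamma_i$ in $\R^4$. The pairs of parameters at which $\Gamma_i$ and $\Gamma_j$ (possibly $i=j$) meet with linearly independent velocities are isolated, hence countable. We discard the values of $f$ at these meetings and at the branch points, and the critical values of all the functions $f\circ m\circ\gamma_i$. This is a null set. We also require that $|c|<|f|$ on $m(Z_0)$.

Let $F=m^{-1}(s)$ with $f(s)=c$. If $F$ is a point, take $e=\tilde V(F)\ne0$. Otherwise, every neighborhood of a point of $F$ contains a non-trivial subcontinuum of $F$, which must meet some $\gamma_i$. So the points of $F$ lying on the segments are dense in $F$. At all these points the curves $\Gamma_i$ take the same value $(\Pi(s),c)$. By the choice of $c$, their velocities there are non-zero multiples of a single vector $(e,1)$. By \eqref{eq:df}, $\langle\tilde V,e\rangle=1$ at these points, and hence on all of $F$. This proves the claim.

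\emph{Step 4: the index.} Fix $c\in(0,\max|f|)$, smaller than $|f|$ on $m(Z_0)$, such that the claim holds for $c$ and $-c$. The set $\{|f|=c\}$ is compact. By properness of $m$ and a partition of unity, there are a neighborhood $U\Subset S'$ of this set, a smooth vector field $X$ on $S$ and $c_0>0$ such that
\begin{equation}\label{eq:X}
\langle\tilde V,d\Pi(X)\circ m\rangle\ge c_0\quad\text{on }m^{-1}(U).
\end{equation}
By Step 2, $df(X)\ge c_0$ almost everywhere in $U$.

Identify $S$ smoothly with $\R^2$, and let $f_r$ be the mollification of $f$ at scale $r$. Then $f_r\to f$ uniformly, and $f_r$ vanishes at infinity. For small $r$, the set $\{|f_r|=c\}$ is non-empty and lies in a fixed compact subset of $U$, on which $df_r(X)>0$. So it is a finite union of smooth Jordan curves transverse to $X$. The outermost ones bound disjoint open disks $\Delta_1,\dots,\Delta_k$, with $k\ge1$. Outside these disks $|f_r|\le c$, so their union contains $m(Z_0)$.

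Trivialize the oriented bundle $E$. Along $\partial\Delta_j$ the field $X$ has winding number $1$. By the argument principle, $d\Pi(X)$ has winding number $1+b_j$, where $b_j\ge0$ counts the branch points in $\Delta_j$ with multiplicity. By \eqref{eq:X}, the fields $\tilde V$ and $d\Pi(X)\circ m$ have the same degree at $0$ on $m^{-1}(\Delta_j)$. Since the degree is multiplicative and $\deg m=-1$,
$$\ind(V,\Omega_0)=\ind(\tilde V,\Omega_0)=-\sum_{j=1}^k(1+b_j)\le-1 .$$
\end{proof}

\subsection*{Proof of Theorem \ref{thm:unique}}
By \eqref{eq:hzero}, the zeros of $V$ outside $\Omega$ are the points of $\mathcal O\setminus\Omega$. The set $Z\cap\Omega$ is compact, and it meets every component of $\Omega$ by Proposition \ref{pro:index}. So $\Omega$ has finitely many components $\Omega_1,\dots,\Omega_n$, and the Poincaré--Hopf theorem gives
$$\#(\mathcal O\setminus\Omega)=1-\sum_{i=1}^n\ind(V,\Omega_i)\ge1+n .$$

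Suppose that $n=0$. Then $h\equiv0$, $V=\psi$, and $\mathcal O$ is a single point $o$. Along any forward orbit $\gamma$ of $-V$ we have $\psi(\gamma(t))=e^{-t}\psi(\gamma(0))$. Thus $\gamma(t)\to o$, and $\psi(\gamma(0))$ lies in the tangent plane at $o$. So the disk is equatorial.

Hence, for a non-equatorial disk, at least two points of $\psi^{-1}(0)$ lie on fibers that meet $\partial\Sigma$. The Gauss map is not locally injective at any point of such a fiber, so $K=0$ on it. \qed

\section{Other contact angles}\label{sec:angle}

Fix $c\in(0,1)$ and a small $\ep>0$. In the plane $\{x_3=0\}$, consider the arc
$$2\ep\,{\bf e}_1+(c-\ep)(\cos\phi,\sin\phi,0),\qquad|\phi|\le\pi/3,$$
prolonged by its two tangent half-lines. These lie on lines at distance $c$ from the origin. The curvature of this curve is a step function of the arc length $u$. We change it on two very short intervals, keeping its integral, into a smooth even function $\kappa$ which is non-increasing in $|u|$ and has support $[-u_1,u_1]$. Let $\gamma$ be the corresponding curve, symmetric about the $x_1$-axis and placed so that its ends lie on the same two lines.

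Let $T=\gamma'$ and let $n$ be the outer unit normal, so that $n'=\kappa T$. On the original arc $\langle\gamma,T\rangle=-2\ep\sin\phi$. So, if the intervals are short enough, then $-3\ep\le\langle\gamma,T\rangle\le0$ on $[0,u_1]$. Integrating $\langle\gamma,n\rangle'=\kappa\langle\gamma,T\rangle$ from $u_1$ and using the monotonicity of $\kappa$, we obtain
\begin{equation}\label{eq:gamma}
0\le\langle\gamma,n\rangle-c\le3u_1\ep\kappa,\qquad \gamma-cn=O(\ep)\qquad\text{on }[-u_1,u_1].
\end{equation}
For $u$ near $[-u_1,u_1]$ and $|v|\le1$, define
$$M:=\frac{\gamma-cn}{1-|\gamma|^2},\qquad k:=2\langle M,n\rangle,\qquad W:=\frac{v\,{\bf e}_3+v^2M}{1+v^2|M|^2},\qquad \psi(u,v):=\gamma+W .$$
For $c=0$, the curves $v\mapsto\psi(u,v)$ would be the circles used in \cite{C}.

\begin{proposition}\label{pro:cap}
For small $\ep$, the map $\psi$ is a saddle immersion of $[-u_1,u_1]\times[-1,1]$, with Gauss map $N=n-kW$. Moreover, $\langle\psi,N\rangle=c$ wherever $|\psi|=1$.
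\end{proposition}
\begin{proof}
By \eqref{eq:gamma}, $M=O(\ep)$ and $M'=\frac{1-c\kappa}{1-c^2}T+O(\ep)$. Hence
\begin{equation}\label{eq:psiuv}
\psi_u=AT+O(\ep),\qquad\psi_v={\bf e}_3+O(\ep),\qquad A:=1+v^2\,\frac{1-c\kappa}{1-c^2}.
\end{equation}
As $0\le\kappa\le1/(c-\ep)$, the function $A$ is bounded above and below by positive constants. So $\psi$ is an immersion.

From the definitions we have
$$\langle W,n\rangle=\tfrac k2|W|^2,\qquad\langle W,T\rangle=\langle M,T\rangle|W|^2,\qquad k'=2(\kappa+k)\langle M,T\rangle .$$
The first identity gives $|N|=1$ and $\langle\psi,N\rangle=c+\frac k2(1-|\psi|^2)$. Differentiating it and using the other two, we get $\langle\psi_u,N\rangle=\langle\psi_v,N\rangle=0$. Finally,
$$N_v=-k\psi_v,\qquad N_u=-k\psi_u+(\kappa+k)\big(T-2\langle M,T\rangle W\big).$$
So the eigenvalues of $dN$ are $-k$ and $-k+(\kappa+k)(A^{-1}+O(\ep))$. By \eqref{eq:gamma}, $0\le k\le O(\ep)\kappa$. Thus the first eigenvalue is non-positive and the second is non-negative.
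\end{proof}

\subsection*{Proof of Theorem \ref{thm:angle}}
The case $\theta=\pi/2$ is covered by Theorem \ref{thm:unique}. Otherwise, reversing the orientation if necessary, we may assume that $c:=\cos\theta\in(0,1)$. For $\pm u\ge u_1$ the vector $M$ is parallel to $T$, so $\psi$ takes values in the vertical plane $\{\langle x,n(\pm u_1)\rangle=c\}$.

Fix $s_0\in(\sqrt{1-c^2},1)$. By \eqref{eq:psiuv} and $\langle T,{\bf e}_2\rangle\ge1/2$, each plane $\{x_3=s\}$ with $|s|\le s_0$ cuts the surface of Proposition \ref{pro:cap} in an arc along which $x_2$ has positive derivative. We prolong these arcs by horizontal half-lines in the two vertical planes. The result is a smooth saddle graph $x_1=f_\ep(x_2,x_3)$ over $\R\times[-s_0,s_0]$, on which $\langle x,N\rangle=c$ wherever $|x|=1$.

As $\ep\to0$, these graphs converge in $\mathcal C^1_{\rm loc}$ to the vertical cylinder over the curve $\gamma_0$ obtained for $\ep=0$. We have $|\gamma_0(u)|^2=c^2+\max\{|u|-c\pi/3,0\}^2$. So this cylinder is transverse to $\partial\B^3$, and it meets $\B^3$ in a non-planar closed disk contained in $\{|x_3|<s_0\}$. The same is then true of the graph of $f_\ep$ for small $\ep$, and its intersection with $\B^3$ is the required disk. \qed

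\end{document}
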